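\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\Pol}{\mathbf P}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Li}{Li}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Cluster Polylogarithms in Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify cluster polylogarithms, in the sense of Matveiakin and Rudenko, for all cluster algebras of finite type and in all weights. Their symbols have an explicit basis indexed by irreducible noncrossing partitions. In simply-laced types, every such symbol comes from quadrangular polylogarithms on faces of type $A$. As corollaries, we show that in finite type all trilogarithm identities among $\X$-variables follow from the $40$-term identity of type $D_4$, and that the classical polylogarithms of $\X$-variables satisfy no identities in higher weight other than inversion.
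\end{abstract}

\section{Introduction}

The $\X$-variables of a cluster algebra are natural arguments for polylogarithms. The five $\X$-variables of type $A_2$, taken up to inversion, are the arguments of Abel's dilogarithm identity. Golden, Goncharov, Spradlin, Vergu and Volovich found $\X$-variables of types $A_3$ and $E_6$ as arguments in scattering amplitudes. They also discovered a $40$-term trilogarithm identity whose arguments are $\X$-variables of type $D_4$ \cite{GGSVV}. Motivated in part by this work, Sherman-Bennett counted the $\X$-variables in each finite type, using triangulations for the classical types and a computer for the others \cite{SB}. Cao, Keller and Qin extended her bijection between $\X$-variables and exchangeable pairs to all cluster algebras \cite{CKQ}.

The question behind these counts is which polylogarithms a cluster algebra carries. Golden, Paulos, Spradlin and Volovich studied it in weight at most four \cite{GPSV}. Building on the cluster adjacency of \cite{DFG}, Matveiakin and Rudenko gave a definition in every weight $k$ \cite{MR}. Their space $\CL_k$ consists of the integrable symbols, modulo products, in which the letters of each word lie in one cluster. They proved that in type $A_n$ it has dimension $\sum_{i=3}^{k+1}\binom{n+2}{i}$ and is spanned by the symbols of Rudenko's quadrangular polylogarithms \cite{Ru}. On experimental evidence, they expected similar results in all finite types. Ferro et al.\ have since constructed quadrangular polylogarithms of type $B$ in a cosmological setting \cite{Fer}. To our knowledge, no classification was known outside type $A$, where the proof uses a fibration of configuration spaces.

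We give the classification in every finite type. Let $N_r$ be the number of noncrossing partitions of the Weyl group whose parabolic subgroup is irreducible of rank $r$. Let $P_r$ be the number of these whose Dynkin diagram is a path. In Section~\ref{sec:proof} we attach explicit \emph{quadrangular symbols} to the faces of the generalized associahedron of types $A_{2j-1}$, $B_{2j-1}$ and $C_{2j-1}$.

\begin{thm}\label{main}
Let $\R$ be a finite type $\A$-seed pattern with extended exchange matrices of full rank, and let $k\ge2$. Then $\CL_k$ has a basis consisting of quadrangular symbols of faces of types $A_{2j-1}$, $B_{2j-1}$ and $C_{2j-1}$, and
\[
\dim\CL_k=\sum_{r=1}^{k}N_r+\sum_{r=2}^{k-1}P_r .
\]
\end{thm}

The basis is given in Theorem~\ref{basis}. Matveiakin and Rudenko also expect that elements of $\CL_k$ lift to multiple polylogarithms. We obtain lifts in all simply-laced types, and find that types $D$ and $E$ require no new functions.

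\begin{cor}\label{lift}
In simply-laced finite type, every element of $\CL_k$, $k\ge2$, is the symbol of a linear combination of quadrangular polylogarithms in the $\X$-variables of faces of type $A$.
\end{cor}

We also determine the identities between classical polylogarithms of $\X$-variables in weight at least three. Write $\{X\}_k$ for the symbol of $\Li_k(-X)$ modulo products, so that $\{X^{-1}\}_k=\pm\{X\}_k$.

\begin{cor}\label{classical}
In finite type, let $X$ run over the $\X$-variables up to inversion.
\begin{enumerate}
\item For $k\ge4$, the symbols $\{X\}_k$ are linearly independent.
\item The symbols $\{X\}_3$ span $\CL_3$. Their relations form a space of dimension $N_4-P_4$, spanned by the $40$-term identities on the faces of type $D_4$.
\item The number of $\X$-variables is $2(N_1+2N_2+N_3+N_4-P_4)$.
\end{enumerate}
\end{cor}

The next table lists $\dim\CL_k$ for $D_4$ and the exceptional types. Its last column is computed from Corollary~\ref{classical}(3) and agrees with the numbers of \cite{SB}.

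\begin{center}
\begin{tabular}{|c|ccccccc|c|}\hline
Type & $k=2$&3&4&5&6&7&$\ge8$& $\X$-variables\\\hline
$D_4$&27&51&61&61&61&61&61&104\\
$E_6$&132&363&580&658&665&665&665&770\\
$E_7$&294&966&1806&2286&2406&2416&2416&2100\\
$E_8$&715&2795&6123&8811&9956&10196&10212&6240\\
$F_4$&55&98&111&112&112&112&112&196\\
$G_2$&7&8&8&8&8&8&8&16\\\hline
\end{tabular}
\end{center}

The proof filters the Lie algebra dual to $\CL$ by a Cambrian shelling of the cluster complex. The piece belonging to a cluster is controlled by the Dynkin diagram of its descents, and has dimension at most two in each weight $k\ge 2$. Quadrangular symbols attain these bounds. The proof of Theorem~\ref{main} does not use the type $A$ classification.

\section{Seed Patterns and Symbols}

\subsection{Seeds and letters}

Fix a finite type $\A$-seed pattern $\R$ of geometric type, with extended exchange matrices of full rank \cite{FZ2,FZ4}. A \emph{letter} is an $\A$-variable or a frozen variable. A cluster $t$ is a set of $\A$-variables, and $\bar t$ is its union with the frozen variables. The extended exchange matrix of $t$ is $(b_{ax})_{a\in\bar t,\,x\in t}$. A set of letters is \emph{compatible} if it lies in some $\bar t$.

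Let $L$ be the $\QQ$-vector space with the letters as a basis, and let $V_t$ be the span of $\bar t$. The letters are multiplicatively independent, since the $F$-polynomials of non-initial variables are irreducible and distinct \cite{CKQ}. We therefore regard Laurent monomials in the letters as vectors of $L$. The dual basis of $L^*$ is $(e_a)$, and we identify $V_t^*$ with the span of the $e_a$, $a\in\bar t$.

The $\X$-variables of $t$ are the monomials
\[
X_{x,t}=\sum_{a\in\bar t}b_{ax}\,a\in V_t,\qquad x\in t.
\]
By the rank hypothesis they are linearly independent. Thus they form an $\X$-seed pattern with algebraically independent entries, as in \cite{SB}. If $X=X_{x,t}$, the exchange relation reads $xx'=M_++M_-$ with $X=M_+/M_-$. So $1+X=xx'/M_-$ is also a vector of $L$, which we denote by $\lambda(X)$. Set
\[
\CL_2=\operatorname{span}\{X\wedge\lambda(X): X\text{ an $\X$-variable}\}\subset\Lambda^2L .
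\]

Let $d_x>0$ be symmetrizers, so that $d_xb_{yx}=-d_yb_{xy}$. Following Fock and Goncharov \cite{FG}, there are elements $W_t\in\Lambda^2V_t$ such that, for all $x\in t$,
\begin{equation}\label{W}
\iota_{e_x}W_t=d_xX_{x,t},\qquad W_{\mu_xt}=W_t+d_x\,X_{x,t}\wedge\lambda(X_{x,t}).
\end{equation}
Indeed, choose $W_t$ for one cluster so that the first formula holds, and propagate it by the second. The mutation rule for $\X$-variables shows that the first formula persists. The result does not depend on the path: all the $W_t$ define the same logarithmic $2$-form, and an element of $\Lambda^2V_t$ is determined by its form. It follows that
\[
\CL_2=\Big\{\sum_t c_tW_t:\sum_t c_t=0\Big\}.
\]

For a compatible set $\sigma$ of $\A$-variables, the \emph{face} $\Phi_\sigma$ is the set of clusters containing $\sigma$. These are the clusters of the seed pattern obtained by freezing $\sigma$, which again has finite type and full rank \cite{FZ2}. All our definitions thus apply to faces, with the same elements $W_t$.

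\subsection{Cluster integrable symbols}

Let $\mathfrak f$ be the free Lie algebra on $L^*$, graded by \emph{weight}, with $L^*$ in weight one. A \emph{monomial} is an iterated bracket of the $e_a$. Its \emph{support} is the set of letters that occur in it.

\begin{defn}
Let $\g$ be the quotient of $\mathfrak f$ by the ideal generated by the monomials with incompatible support and by $\CL_2^\perp\subset\Lambda^2L^*=\mathfrak f_2$. The space of \emph{cluster integrable symbols} of weight $k$ is $\CL_k=\g_k^*$.
\end{defn}

This is the definition of \cite[\S2.3]{MR}, in dual form. There, one takes the tensors in $L^{\otimes k}$ whose words have compatible support and whose antisymmetrization in any two consecutive slots lies in $\CL_2$. One then reduces modulo shuffle products. In other words, one takes the functionals on the tensor algebra $U(\mathfrak f)$ that kill the associative ideal generated by incompatible words and $\CL_2^\perp$, and restricts them to $\mathfrak f_k$. Such a restriction lies in $\g_k^*$. Conversely, an element of $\g_k^*$ extends to such a functional through the canonical Poincar\'e--Birkhoff--Witt projection $U(\mathfrak f)\to\mathfrak f$. This is because the projection preserves the multidegree in the letters and is natural in the Lie algebra.

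\section{Finite Type Seed Patterns}

\subsection{Dynkin orders}

Given a total order on the clusters, call $x\in t$ a \emph{descent} if $\mu_xt<t$, and an \emph{ascent} otherwise. We view the set $\Des(t)$ of descents as a graph, in which $x$ and $y$ are adjacent if $b_{xy}\neq0$.

\begin{defn}
A total order is a \emph{Dynkin order} if it has the following two properties.
\begin{enumerate}
\item In each face $\Phi_\sigma$, exactly one cluster has no descent outside $\sigma$, and exactly one has no ascent outside $\sigma$.
\item For each $t$, the Cartan counterpart of $(b_{xy})_{x,y\in\Des(t)}$ is of finite type.
\end{enumerate}
\end{defn}

A Dynkin order restricts to a Dynkin order on each face. Property (1) has two consequences that we use throughout:
\begin{itemize}
\item $t$ is the first cluster containing $\sigma$ if and only if $\Des(t)\subset\sigma\subset t$;
\item if $\Pi\subset\Des(t)$, then $t$ is the last cluster of $\Phi_{t\setminus\Pi}$.
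\end{itemize}

The next proposition collects known facts about Cambrian lattices.

\begin{prop}\label{camb}
There is a Dynkin order for which the clusters are in bijection with the noncrossing partitions, in such a way that $\Des(t)$ is the Dynkin diagram of the corresponding parabolic subgroup. For each $\A$-variable $a$, there is a Dynkin order in which the clusters containing $a$ come first.
\end{prop}

\begin{proof}
Take an initial seed whose Cartan counterpart is of finite type. Orient the exchange graph so that descents are the variables with negative $c$-vector. This orientation is induced by a linear functional on a generalized associahedron \cite{HLT,HPS}. So every linear extension has property (1).

The oriented graph underlies the Cambrian framework of Reading and Speyer \cite{RS}. In it, the clusters are the sortable elements, and the negative $c$-vectors of a cluster are the negatives of the roots of its cover reflections. By the Euler conditions of \cite{RS}, the Cartan matrix of these linearly independent roots is the Cartan counterpart of $(b_{xy})_{x,y\in\Des(t)}$. This gives (2). Sending a sortable element to the parabolic subgroup generated by its cover reflections is a bijection onto the noncrossing partitions \cite{Re}.

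Finally, $a$ lies in a seed of the bipartite belt \cite{FZ4}, which we may take as the initial seed. By the duality between $c$-vectors and $g$-vectors \cite{NZ}, an initial variable is never a descent. So the clusters containing $a$ form an order ideal, and some linear extension lists them first.
\end{proof}

\subsection{Weight two}

We say that a pair of letters $\{a,b\}$ \emph{occurs} in $\omega\in\Lambda^2L$ if $a\wedge b$ has nonzero coefficient in $\omega$.

\begin{lem}\label{two}
Fix a Dynkin order and a cluster $t$. Suppose that $\omega\in\CL_2$, and that each pair occurring in $\omega$ lies in $\bar t'$ for some $t'\le t$. Then $\omega=\sum_{t'\le t}c_{t'}W_{t'}$ with $\sum c_{t'}=0$.
\end{lem}

\begin{proof}
Call a cluster \emph{essential} if its descents are pairwise adjacent. It then has at most two descents. If $t'$ has nonadjacent descents $x,y$, then $\mu_y$ does not change $X_{x,t'}$, so \eqref{W} gives
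\[
W_{t'}=W_{\mu_xt'}+W_{\mu_yt'}-W_{\mu_x\mu_yt'}.
\]
The three clusters on the right precede $t'$. Hence $\omega=\sum c_{t'}W_{t'}$, where the sum is over essential clusters and $\sum c_{t'}=0$.

Assume $\omega\ne0$, and let $t'$ be the last cluster with $c_{t'}\neq0$. It is not the first cluster, so it has one or two descents. By \eqref{W}, some pair containing $\Des(t')$ occurs in $W_{t'}$. No earlier cluster contains this pair. So the pair occurs in $\omega$, and $t'\le t$.
\end{proof}

\begin{lem}\label{face}
Suppose that $\omega\in\CL_2$, and that $\sigma\cup\{a,b\}$ is compatible for each pair $\{a,b\}$ occurring in $\omega$. Then $\omega\in\CL_2(\Phi_\sigma)$.
\end{lem}

\begin{proof}
Pick $x\in\sigma$, and apply Lemma~\ref{two} to an order in which $\Phi_{\{x\}}$ comes first. We get $\omega\in\CL_2(\Phi_{\{x\}})$. Now freeze $x$ and use induction on $|\sigma|$.
\end{proof}

\section{A Basis of Cluster Integrable Symbols}

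Fix a Dynkin order. Let $\g_{\ge t}$ be the span of the monomials whose support lies in no $\bar t'$ with $t'<t$. Define $\g_{>t}$ in the same way, with $t'\le t$. These ideals filter $\g$. The quotient $\gr_t=\g_{\ge t}/\g_{>t}$ is spanned by the monomials in the letters of $\bar t$ whose support contains $\Des(t)$.

We now fix $t$, and write $D=\Des(t)$, $r=|D|$ and $X_x=X_{x,t}$.

\begin{lem}\label{local}
Let $w(\,\cdot\,)$ be a monomial in the letters of $\bar t$ with one empty slot. Let $\sigma$ be the set of $\A$-variables in $w$, and let $\xi\in\Lambda^2V_t^*$. Then $w(\xi)\in\g_{>t}$ in each of the following cases:
\begin{enumerate}
\item[(a)] $D\subset\sigma$;
\item[(b)] $D\subset\sigma\cup\{x\}$ and $\xi=[\ell,e_x]$, where $x\in D$ and $\ell(X_x)=0$;
\item[(c)] $D\subset\sigma\cup\{x,y\}$ and $\xi=[e_x,e_y]$, where $x,y\in D$ and $b_{xy}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
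Let $\varphi$ be a functional on $\g$ that kills $\g_{>t}$. Define $\omega\in\Lambda^2L$ by $\langle\eta,\omega\rangle=\varphi(w(\eta))$ for $\eta\in\Lambda^2L^*$. Then $\omega\in\CL_2$, because it kills $\CL_2^\perp$. If $\{a,b\}$ occurs in $\omega$, then $\sigma\cup\{a,b\}\subset\bar t'$ for some $t'\le t$. By Lemma~\ref{face}, and then Lemma~\ref{two} applied to $\Phi_\sigma$,
\[
\omega=\sum_{t'\in\Phi_\sigma,\ t'\le t}c_{t'}W_{t'},\qquad \sum c_{t'}=0 .
\]
In case (a), $t$ is the first cluster of $\Phi_\sigma$, so $\omega=0$. In cases (b) and (c), each pair in $\xi$ contains $D\setminus\sigma$, and so lies in no earlier cluster of $\Phi_\sigma$. Hence $\langle\xi,\omega\rangle=c_t\langle\xi,W_t\rangle$, which is zero by \eqref{W}.
\end{proof}

Choose $h_x\in V_t^*$, for $x\in D$, such that $h_x(X_y)=\delta_{xy}$ for all $y\in D$. Put $s_x=\ad h_x$.

Suppose $D$ is nonempty and connected. It is then a tree, so its vertices have a unique partition into color classes with no two adjacent vertices in the same class. Call a class \emph{admissible} if it is nonempty and contains every vertex of degree three. A path with at least two vertices has two admissible classes. Every other connected Dynkin diagram has one. For an admissible class $I$, we write $s_I$ for $s_x$, with some fixed $x\in I$.

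\begin{prop}\label{upper}
If $D$ is empty or disconnected, then $\gr_t$ vanishes in weights at least two. Otherwise there is an element $Z$ of weight $r$ such that $\gr_t$ is spanned by $Z$ and the elements $s_I^mZ$, where $I$ is admissible and $m\ge1$.
\end{prop}

\begin{proof}
If $D$ is empty, use Lemma~\ref{local}(a). Otherwise, let $\m$ be the Lie algebra generated by $V_t^*$ and new elements $E_x$, $x\in D$, with the relations
\[
[V_t^*,V_t^*]=0,\qquad [\ell,E_x]=0\ \text{ if }\ell(X_x)=0,\qquad [E_x,E_y]=0\ \text{ if }b_{xy}=0 .
\]
Let $\m^1$ be the part of $\m$ that has degree one in every $E_x$. By Lemma~\ref{local}, the substitution $E_x\mapsto e_x$ gives a well-defined surjection $\pi:\m^1\to\gr_t$. It commutes with the operators $s_x$.

In $\m$, the $s_x$ are commuting derivations, $s_xE_y=0$ for $x\ne y$, and $\ad\ell=\sum_x\ell(X_x)s_x$. So $\m^1$ is generated, as a module over $\QQ[s_x:x\in D]$, by the brackets of the $E_x$ that use each of them once. We call these brackets \emph{multilinear}. For any $v\in D$, the multilinear brackets are spanned by those of the form $\ad(E_{z_1})\cdots\ad(E_{z_{r-1}})E_v$. These all vanish if $D$ is disconnected.

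Let $D$ be a tree, and choose a root $y$ with neighbors $x_1,\dots,x_p$. Define recursively
\[
Z_y=\ad(Y_1)\cdots\ad(Y_p)E_y,
\]
where $Y_i$ is the analogous bracket for the branch rooted at $x_i$. The $Y_i$ commute with each other. We claim that $Z_y$ spans the multilinear brackets. Let $v\neq y$ be a leaf, with neighbor $v'$. In a nonzero bracket of the form above, $z_{r-1}=v'$. Replacing $E_{v'}$ by $[E_v,E_{v'}]$ gives elements that satisfy the commutation relations of the tree $D\setminus v$. The claim follows by induction. Thus $\gr_t$ is a cyclic module, generated by $Z=\pi(Z_y)$ for any choice of $y$.

The map $\pi$ does not distinguish $E_y$ from $e_y\in V_t^*$. So we may interchange the two inside any bracket in $\m^1$ without changing its image. We write $\sim$ for this move. Put $\beta_i=b_{yx_i}s_{x_i}$, so that $[e_y,Y_i]=\beta_iY_i$. Then
\begin{align*}
\beta_1s_y[Y_1,E_y]&=[[e_y,Y_1],[h_y,E_y]]\ \sim\ [[E_y,Y_1],[h_y,e_y]]=0,\\
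(\beta_1+\beta_2)[Y_1,[Y_2,E_y]]&=[e_y,[Y_1,[Y_2,E_y]]]\ \sim\ [E_y,[Y_1,[Y_2,e_y]]]=0 .
\end{align*}
The last equality holds because $[Y_2,e_y]=-\beta_2Y_2$ commutes with $Y_1$. Apply the remaining operators $\ad(Y_i)$ to these identities. Since the root and the numbering were arbitrary, we find that $\gr_t$ is annihilated by
\[
s_xs_y\quad(x\text{ adjacent to }y),\qquad b_{yx}s_x+b_{yx'}s_{x'}\quad(x\neq x'\text{ both adjacent to }y).
\]
By the second relation, the $s_x$ in one color class act as nonzero multiples of each other. If $y$ has three neighbors, it also gives $\beta_1=\beta_2=\beta_3=0$ on $\gr_t$. So a class that is not admissible acts by zero. By the first relation, the product of operators from different classes acts by zero.
\end{proof}

Let $I$ be admissible, let $j=|I|$, and let $\Pi$ be the smallest subtree of $D$ containing $I$. The vertices of $D\setminus\Pi$ are the leaves outside $I$. A branch vertex of a Dynkin diagram is adjacent to a leaf. Hence $\Pi$ is a path with $2j-1$ vertices, whose odd-numbered vertices form $I$. It has type $A_{2j-1}$, $B_{2j-1}$ or $C_{2j-1}$.

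\begin{prop}\label{lower}
For $k\ge\max(r,2)$, the face $\Phi_{t\setminus\Pi}$ has a quadrangular symbol $Q_k(t,I)\in\CL_k(\Phi_{t\setminus\Pi})$ that is nonzero on $s_I^{k-r}Z$. If $k>r$, it is zero on $s_y^{k-r}Z$ for all $y\in D\setminus I$. If $I=\{x\}$, it equals $\pm\{X_x\}_k$.
\end{prop}

Since $t$ is the last cluster of this face, $Q_k(t,I)$ kills $\g_{>t}$, so these values are well defined. The construction and the proof are in Section~\ref{sec:proof}.

\begin{thm}\label{basis}
Fix a Dynkin order and $k\ge2$. The following symbols form a basis of $\CL_k$. For each cluster $t$ such that $\Des(t)$ is connected and has $r$ vertices, take
\begin{itemize}
\item $Q_k(t,I)$ for every admissible class $I$, if $1\le r<k$;
\item $Q_k(t,I)$ for any one admissible class $I$, if $r=k$.
\end{itemize}
\end{thm}

\begin{proof}
By Propositions~\ref{upper} and~\ref{lower}, the symbols listed for $t$ kill $\g_{>t}$ and restrict to a basis of the dual of the weight $k$ part of $\gr_t$. For all other clusters that part is zero.
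\end{proof}

Theorem~\ref{main} follows from Theorem~\ref{basis} and Proposition~\ref{camb}.

\subsection{Counts in classical types}

Let $W$ be an irreducible Weyl group with Coxeter number $h$, and let $W'$ be a parabolic subgroup. The number of noncrossing partitions whose subgroup is conjugate to $W'$ is
\begin{equation}\label{count}
\frac{\prod_i(h+1-m_i)}{[N_W(W'):W']},
\end{equation}
where the $m_i$ are the exponents of the reflection arrangement restricted to the fixed space of $W'$ \cite{AR,OS}; see also \cite{KM}. This gives the following values, in which $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise.

\begin{center}\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}\hline
Type&$A_n$&$B_n,C_n$&$D_n$\\\hline
$P_r$&$\binom{n+1}{r+1}$&$(n-r+1)\binom nr$&$(n+r-1)\binom{n-1}{r}+[r=3]\binom{n-1}{2}$\\\hline
$N_r-P_r$&0&0&$[r\ge4]\binom{n-1}{r-1}$\\\hline
\end{tabular}
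\end{center}

In type $A_n$, Pascal's rule turns Theorem~\ref{main} into the formula of \cite{MR}.

\subsection{Exceptional types}

Formula \eqref{count} also gives the exceptional values. For example, a subgroup of type $A_4$ in $E_8$ has exponents $1,7,8,9$ and index $240$, and so contributes $30\cdot24\cdot23\cdot22/240=1518$. The table lists $N_r$, written as $P_r+(N_r-P_r)$ when the second summand is nonzero.

\begin{center}
\begin{tabular}{|c|cccccccc|}\hline
Type&$r=1$&2&3&4&5&6&7&8\\\hline
$E_6$&36&96&135&$60+22$&$6+12$&$0+1$&&\\
$E_7$&63&231&441&$315+84$&$93+72$&$9+18$&$0+1$&\\
$E_8$&120&595&1485&$1518+325$&$780+390$&$195+170$&$15+30$&$0+1$\\
$F_4$&24&31&12&1&&&&\\
$G_2$&6&1&&&&&&\\\hline
\end{tabular}
\end{center}

\section{Proof of Proposition \ref{lower}}\label{sec:proof}

We construct a homomorphism from $\g$ to a Lie algebra spanned by polygons, and obtain the quadrangular symbols as its coefficients. The bracket of polygons is modeled on Rudenko's formula for the coproduct of quadrangular polylogarithms \cite{Ru}. For a different construction in type $B$, see \cite{Fer}.

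We use the polygon models of \cite[\S12]{FZ2}, in which clusters are triangulations of a disk $\Pol$ and the boundary segments are frozen. We write $(ab)$ for the letter of the arc or segment from $a$ to $b$.

\begin{itemize}
\item In type $A_{2j-1}$, $\Pol$ has vertices $0,\dots,2j+1$.
\item In types $B_{2j-1}$ and $C_{2j-1}$, with $j\ge2$, $\Pol$ has $N=2j$ vertices and a puncture. Arcs and segments are pairs of integers $a<b\le a+N$, taken modulo translation by $N$. The \emph{loop} $(a,a+N)$ is an $\A$-variable in type $C$, and the square of one in type $B$.
\end{itemize}

The flip in a quadrilateral $a<b<c<d$, which may have a loop as a side, obeys the Ptolemy relation. So $\CL_2$ contains
\[
T_{abcd}=\big((ab)+(cd)-(bc)-(ad)\big)\wedge\big((ac)+(bd)-(bc)-(ad)\big).
\]
In a punctured digon with sides $p,p'$, the two loops $l,l'$ satisfy $(ll')^{\epsilon/2}=p^\epsilon+p'^{\,\epsilon}$. Here $\epsilon=1$ in type $B$ and $\epsilon=2$ in type $C$.

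A \emph{cell} is a region of $\Pol$ bounded by noncrossing arcs and segments, each of which joins vertices of opposite parity. The disk $\Pol$ is itself a cell. A \emph{tile} is a cell that is an unpunctured quadrilateral or a punctured digon. Every dissection of $\Pol$ into tiles has $j$ tiles and $j-1$ arcs.

Orient the boundary of a cell $J$ in the direction of increasing labels. Call a side \emph{positive} if it starts at an even vertex, and \emph{negative} otherwise. Put
\[
K_J=\sum(\text{positive sides})-\sum(\text{negative sides}).
\]
Two cells are \emph{glued} if they lie on opposite sides of a common side. This side is positive for one of them and negative for the other. As every arc separates $\Pol$, their union is a cell, and $K_{J\cup J'}=K_J+K_{J'}$.

For a tile $q$, put
\[
\lambda_q=\begin{cases}\sum(\text{diagonals})-\sum(\text{negative sides})&\text{if $q$ is a quadrilateral},\\ l+l'-2(\text{negative side})&\text{if $q$ is a digon}.\end{cases}
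\]
We call $l$ and $l'$ the diagonals of the digon. There is an $\X$-variable $X$ of the flip in $q$ such that $K_q$ and $\lambda_q$ are nonzero multiples of $X$ and $\lambda(X)$. So $K_q\wedge\lambda_q\in\CL_2$.

For a cell $J$ that is a union of two tiles, put
\[
\Theta_J=\sum\lambda_q\wedge\lambda_{q'}.
\]
The sum is over the ways to write $J$ as a union of glued tiles $q,q'$, ordered so that the common side is negative for $q$. Such a cell is a hexagon or a punctured quadrilateral. We check in both cases that $\Theta_J\in\CL_2$.

\subsection{Type $A$: hexagons}

Relabel the vertices of the hexagon cyclically as $0,\dots,5$, preserving parity. Then
\begin{align*}
\Theta_J={}&\big((02)+(13)-(12)-(03)\big)\wedge\big((04)+(35)-(34)-(05)\big)\\
&+\big((24)+(35)-(34)-(25)\big)\wedge\big((02)+(15)-(12)-(05)\big)\\
&+\big((04)+(15)-(14)-(05)\big)\wedge\big((13)+(24)-(12)-(34)\big).
\end{align*}
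Put $\tau_{abc}=(ab)\wedge(bc)+(bc)\wedge(ac)+(ac)\wedge(ab)$, so that $T_{abcd}=\tau_{bcd}-\tau_{acd}+\tau_{abd}-\tau_{abc}$. When $\Theta_J$ is expanded, the terms in which the two arcs have no common endpoint cancel in pairs. What remains is
\begin{align*}
\Theta_J&=\tau_{124}-\tau_{024}+\tau_{025}-\tau_{125}+\tau_{034}-\tau_{134}+\tau_{135}-\tau_{035}\\
&=T_{0124}-T_{0125}-T_{0134}+T_{0135}.
\end{align*}
The same computation applies to hexagons in the punctured disk.

\subsection{Types $B$ and $C$: punctured quadrilaterals}

Relabel the vertices so that the period is $4$, preserving parity. Let $\varrho$ add $2$ to every label; it acts on letters as an involution. The four decompositions of $J$ give
\begin{align*}
\Theta_J=(1+\varrho)\Big[&\big((04)+(15)-2(14)\big)\wedge\big((13)+(24)-(12)-(34)\big)\\
&+\big((24)+(35)-(34)-(25)\big)\wedge\big((15)+(26)-2(12)\big)\Big].
\end{align*}
Then
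\[
\Theta_J=(1+\varrho)\big[T_{0123}+2T_{1234}-T_{0234}-T_{1235}\big],
\]
because both sides expand to $1+\varrho$ applied to
\begin{align*}
&(04)\wedge\big((24)-(02)+(03)-(34)\big)+(15)\wedge\big((13)-(35)+(25)-(12)\big)\\
&\quad+2(14)\wedge\big((12)+(34)-(13)-(24)\big)+2(12)\wedge\big((24)+(35)-(25)\big).
\end{align*}

\subsection{Change of coefficients}\label{coef}

Put $\sigma=t\setminus\Pi$, and let $V_\sigma$ be the span of $\sigma$ and the frozen variables. Identify the clusters of $\Phi_\sigma$ with the triangulations of $\Pol$. In this subsection, a superscript $\circ$ marks objects of the polygon model.

Consider the triangulation $t$. If it has a loop, the loop is an end of $\Pi$, since otherwise $\Pi$ would have two multiple edges. So the loop lies in $I$. No two arcs of $I$ lie in a common triangle, as they are not adjacent. Counting triangles shows that erasing the arcs of $I$ dissects $\Pol$ into $j$ regions $q_x$, $x\in I$, each a quadrilateral or a punctured digon. The unpunctured region cut off by an arc of this dissection is a union of quadrilaterals, so the arc joins vertices of opposite parity. Thus the $q_x$ are tiles, and the arcs between them are the elements of $\Pi\setminus I$. We have
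\begin{equation}\label{K}
K_{q_x}=\kappa_xX_x^\circ\ \text{ with }\kappa_x\neq0,\qquad K_\Pol=\sum_{x\in I}\kappa_xX_x^\circ .
\end{equation}

The exchange matrix of a path with an odd number of vertices has a one-dimensional kernel. By \eqref{K}, this kernel is spanned by $(\kappa_x)$, extended by zero. As $K_\Pol\ne0$, the vectors $X_x^\circ$, $x\in\Pi$, are linearly independent. Hence there is a linear map $\psi:V_t^\circ\to V_t$ that sends the frozen letters into $V_\sigma$ and satisfies
\[
\psi(x^\circ)\in x+V_\sigma,\qquad \psi(X_x^\circ)=X_x\qquad(x\in\Pi).
\]

We now use the separation formulas \cite[Proposition 3.13, Corollary 6.3]{FZ4}. Each $\A$-variable is a Laurent monomial in the initial letters times an $F$-polynomial in the initial $\X$-variables. Each $\X$-variable $X$, and likewise $1+X$, is a Laurent monomial in the initial $\X$-variables and the $F$-polynomials. Apart from the exponents of frozen letters, these expressions depend only on the exchange matrix of $\Pi$. So $\psi$ extends to $L^\circ\to L$ by $F(X^\circ)\mapsto F(X)$. For all $\A$-variables $a$ and $\X$-variables $X$ of the face, the extension satisfies
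\[
\psi(a^\circ)\in a+V_\sigma,\qquad\psi(X^\circ)=X,\qquad\psi(\lambda(X^\circ))=\lambda(X).
\]

From now on, $K_J$, $\lambda_q$ and $\Theta_J$ denote their images under $\psi$. Then $K_q\wedge\lambda_q$ and $\Theta_J$ lie in $\CL_2(\Phi_\sigma)$, and \eqref{K} holds with $X_x$ in place of $X_x^\circ$. Apart from letters of $V_\sigma$, the vector $K_J$ involves only sides of $J$, and $\lambda_q$ involves only sides and diagonals of $q$.

\subsection{Quadrangular symbols}

Let $\mathfrak k$ be the direct sum of a copy $\{\bar\ell:\ell\in L^*\}$ of $L^*$ and the free $\QQ[u]$-module with basis $C_J$, where $J$ runs over the cells. Define brackets, $\QQ[u]$-linear in the $C_J$, by
\[
[\bar\ell,\bar\ell']=0,\qquad[\bar\ell,C_J]=u\,\ell(K_J)\,C_J,\qquad[C_J,C_{J'}]=\pm C_{J\cup J'}.
\]
The last bracket is zero unless $J$ and $J'$ are glued. Its sign is $+$ exactly when the common side is negative for $J$.

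This is a Lie algebra. Each $\ad\bar\ell$ is a derivation because $K$ is additive. For three cells, all terms of the Jacobi identity vanish unless the cells are glued in a chain. For a chain $J_1,J_2,J_3$, the bracket $[C_{J_3},C_{J_1}]$ is zero, and the terms $[[C_{J_1},C_{J_2}],C_{J_3}]$ and $[[C_{J_2},C_{J_3}],C_{J_1}]$ cancel.

\begin{lem}\label{hom}
The formula $\rho(\ell)=\bar\ell+\sum_q\ell(\lambda_q)C_q$, where $q$ runs over the tiles, defines a homomorphism $\rho:\g\to\mathfrak k$. It kills every monomial of weight at least two whose support lies in no $\bar t'$ with $t'\in\Phi_\sigma$.
\end{lem}

\begin{proof}
Define $\rho$ on the free Lie algebra. For $\xi\in\Lambda^2L^*$, we have
\[
\rho(\xi)=u\sum_q\langle\xi,K_q\wedge\lambda_q\rangle\,C_q+\sum_J\langle\xi,\Theta_J\rangle\,C_J .
\]
This is zero if $\xi$ kills $\CL_2(\Phi_\sigma)$.

Now expand the image of a monomial of weight at least two. Each occurrence of a letter $a$ contributes either $\bar e_a$ or a tile. In a nonzero term, the contributed tiles dissect a cell. Suppose $a\notin V_\sigma$. If $a$ contributes a tile, it is a side or a diagonal of that tile. If it contributes $\bar e_a$, it is a side of a union of tiles. Each tile is contributed only once, so at most one of its diagonals is used. Hence all the letters outside $V_\sigma$ lie in one triangulation.
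\end{proof}

\begin{defn}
For $k\ge j$, the \emph{quadrangular symbol} $Q_k(t,I)$ sends $v\in\g_k$ to the coefficient of $u^{k-j}C_\Pol$ in $\rho(v)$.
\end{defn}

For $k\ge2$ it lies in $\CL_k(\Phi_\sigma)$, by Lemma~\ref{hom} and its proof. If $j=1$, its value on $\ad(\ell_1)\cdots\ad(\ell_{k-2})\xi$ is $\ell_1(X)\cdots\ell_{k-2}(X)\langle\xi,X\wedge\lambda(X)\rangle$, where $X=X_x^{\pm1}$. So in this case it is $\pm\{X_x\}_k$.

\subsection{Evaluation}

Take a bracket in $\m^1$, and consider a term in the expansion of its image under $\rho$ that contributes to $C_\Pol$. An arc $x\in I$ joins vertices of equal parity, so it is a side of no cell, and $\bar e_x$ is central. Hence each $E_x$ with $x\in I$ contributes a tile that has $x$ as a diagonal. This accounts for all $j$ tiles, and every other entry $\ell$ contributes $\bar\ell$. In particular, each of the $j-1$ arcs in $\Pi\setminus I$ must be a side of a union of tiles. So the dissection is $\{q_x\}$. We conclude that the coefficient of $C_\Pol$ is computed by the substitution
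\[
E_x\mapsto e_x(\lambda_{q_x})C_{q_x}\ \ (x\in I),\qquad E_y\mapsto\bar e_y\ \ (y\in D\setminus I),\qquad\ell\mapsto\bar\ell ,
\]
in which $e_x(\lambda_{q_x})\neq0$.

List the vertices of $\Pi$ from one end to the other, followed by the leaves in $D\setminus\Pi$. Bracket the corresponding generators $E$ one at a time, in this order. After the substitution, each partial bracket is a nonzero multiple of some $u^mC_J$. Indeed, the next tile is always glued to $J$. A vertex $y\notin I$ has exactly one earlier neighbor $x$, so it multiplies the bracket by $\pm u\,e_y(K_J)=\pm u\,\kappa_xb_{yx}\ne0$. The full bracket is multilinear, so its image in $\gr_t$ is a multiple of $Z$. Therefore $Q_r(t,I)$ is nonzero on $Z$.

Finally, applying $s_y$ multiplies the coefficient of $C_\Pol$ by $u\,h_y(K_\Pol)$. By \eqref{K}, this factor is $u\kappa_y\neq0$ for $y\in I$, and zero for $y\in D\setminus I$. This proves Proposition~\ref{lower}.\qed

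\section{Corollaries and Conjectures}

\begin{proof}[Proof of Corollary \ref{lift}]
In simply-laced type, every path $\Pi$ has type $A$. By construction, $Q_k(t,I)$ is the image under $\psi$ of a cluster integrable symbol for $\mathrm{Gr}(2,2j+2)$. By the type $A$ theorem of \cite[\S1.3]{MR}, the latter is the symbol of a linear combination of quadrangular polylogarithms on $\mathfrak M_{0,2j+2}$. On such symbols, $\psi$ substitutes the $\X$-variables of the face for those of the polygon. Now apply Theorem~\ref{basis}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
Use the first order of Proposition~\ref{camb}. Call $(t,x)$ a \emph{star} if $x$ is a descent of $t$ adjacent to all the other descents. Then $\Des(t)$ is connected, and it either has at most three vertices or has type $D_4$. The number of stars is $N_1+2N_2+N_3+N_4-P_4$.

Every $\X$-variable is $X_{x,t}^{\pm1}$ for some star $(t,x)$. To see this, choose an edge $\mu_xt<t$ that carries it, with $t$ as early as possible. If another descent $y$ were not adjacent to $x$, then the opposite edge of the square $\Phi_{t\setminus\{x,y\}}$ would carry the same variable, and both its ends would precede $t$.

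For a star $(t,x)$, the set $\{x\}$ is an admissible class, and its quadrangular symbol is $\pm\{X_{x,t}\}_k$. For $k\ge4$, these symbols are distinct members of the basis in Theorem~\ref{basis}. So stars are in bijection with $\X$-variables up to inversion, and (1) and (3) follow.

For $k=3$, the stars not of type $D_4$ give the entire basis. So the symbols $\{X\}_3$ span $\CL_3$, and their relations form a space of dimension $N_4-P_4$. In type $D_4$ this dimension is one, so the only relation is the $40$-term identity \cite[Theorem B.1]{GGSVV}.

Let $(t,x)$ be a star of type $D_4$, and apply Theorem~\ref{basis} to the face $\Phi_{t\setminus\Des(t)}$ with the induced order. It expresses $\{X_{x,t}\}_3$ through trilogarithms carried by edges of this face whose ends both precede $t$. This expression is a relation on a face of type $D_4$, so it is a multiple of the $40$-term identity there. By induction on $t$, these identities reduce every $\{X\}_3$ to the basis. Hence they span all the relations.
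\end{proof}

Theorem~\ref{main} also shows that $\dim\CL_k$ is independent of the choice of full rank coefficients for $k\ge2$, and is constant once $k$ exceeds the rank.

Outside finite type, our argument lacks a well-founded order whose descents form Dynkin diagrams. The construction of Section~\ref{sec:proof} still applies to faces of type $A$, and we expect that it suffices for unpunctured surfaces.

\begin{conj}
For a full rank seed pattern from a marked surface without punctures, and for $k\ge2$, the space $\CL_k$ is spanned by the quadrangular symbols of faces of type $A$.
\end{conj}

\end{document}
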